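\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\numberwithin{table}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathbb B}
\newcommand{\ii}{{\rm i}}
\newcommand{\e}{{\rm e}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\grad}{\operatorname{grad}}

\begin{document}

\title[Sharp bounds for the geometry of Chern bands]{Sharp bounds for the geometry of Chern bands:\\ Lattice models versus the lowest Landau level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Chern band of a lattice model with finitely many orbitals cannot satisfy the trace condition and have constant Berry curvature at the same time. We determine the size of this obstruction. If $\sigma$ is the relative fluctuation of the curvature and $T$ the relative violation of the trace condition, then with $N$ orbitals per unit cell
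$$\sigma+\sqrt{2T}\;\geqslant\;(1-o(1))\;2\sqrt2\,\pi N\,\e^{-\pi N/\sqrt3},$$
whatever the lattice, the Chern number and the positions of the orbitals. The exponential rate is optimal for every lattice. On the triangular lattice we construct bands which attain the bound asymptotically, prefactor included, for every ratio between the two terms. The proof reduces the problem to the linear programming bound for circle packings.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The search for lattice analogues of the fractional quantum Hall effect is largely guided by the geometry of a single Bloch band. The lowest Landau level has constant Berry curvature, and the trace of its quantum metric equals this curvature. Roy showed that these two properties produce the density algebra of the Landau level \cite{Roy}. The deviations from them have since become the usual figures of merit for a candidate \emph{fractional Chern insulator} \cite{JMR,LCT} (see \cite{CW} for a review). We consider them for the following class of systems.

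\begin{definition}[Chern bands with $N$ orbitals]\label{def:band}
Let $\Lambda\subset\R^2$ be a lattice, $\Gamma:=\{G\,|\,G\cdot\Lambda\subset2\pi\Z\}$ its reciprocal lattice and $\B:=\R^2/\Gamma$ the Brillouin torus. Given orbital positions $s_1,\ldots,s_N\in\R^2$, set $Z_G:={\rm diag}(\e^{\ii G\cdot s_a})$. An \emph{$N$-orbital band} is a smooth family $P(k)$, $k\in\R^2$, of rank one orthogonal projections on $\C^N$ such that
$$P(k+G)=Z_G\,P(k)\,Z_G^*,\qquad G\in\Gamma .$$
If $u(k)$ is a smooth unit vector in the range of $P(k)$, the \emph{quantum metric} and the \emph{Berry curvature} are
$$g_{ij}:={\rm Re}\,\big(\partial_iu,(1-P)\partial_ju\big),\qquad F:=2\,{\rm Im}\,\big(\partial_1u,(1-P)\partial_2u\big).$$
The band is a \emph{Chern band} if the integer $C:=\frac1{2\pi}\int_\B F$ is not zero.
\end{definition}

Here $(\cdot,\cdot)$ is the Hermitian product of $\C^N$, antilinear in the first entry. The definition covers every isolated band of a tight-binding Hamiltonian with rapidly decaying hoppings. Complex conjugation reverses the sign of $C$, so we always assume $C\geqslant1$. One has the pointwise identity
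\begin{equation}\label{eq:trace}
\tr g-F=\big|(1-P)(\partial_1+\ii\partial_2)u\big|^2\geqslant0 .
\end{equation}

\begin{definition}[Figures of merit]
Let $\langle\cdot\rangle$ be the average over $\B$ and $B:=\langle F\rangle$. The \emph{curvature fluctuation} and the \emph{trace violation} of a Chern band are
$$\sigma:=\frac{\langle(F-B)^2\rangle^{1/2}}{B},\qquad T:=\frac{\langle\tr g-F\rangle}{B}.$$
The band is \emph{ideal} if $T=0$. We write $\delta:=\sigma+\sqrt{2T}$.
\end{definition}

Either quantity can vanish. The model of Kapit and Mueller \cite{KM} has an ideal band (see also \cite{ZGRY} on ideal tight-binding bands). Varjas, Abouelkomsan, Yang and Bergholtz \cite{VAYB} showed that constant curvature is possible with three or more orbitals, though not with two. They also proved that $\sigma$ and $T$ never vanish together. Mera and Ozawa \cite{MO} obtained a no-go theorem of the same kind, and constructed ideal bands with $C=N$ whose curvature becomes constant as $N\to\infty$.

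These results leave open the quantitative problem: \emph{how close to the lowest Landau level can a band with $N$ orbitals be, and how much of one figure of merit must be paid to improve the other?} We are not aware of any quantitative lower bound for $N\geqslant3$.

\medskip

We answer both questions for large $N$. Let
\begin{equation}\label{eq:deltaN}
x_N:=\frac{2\pi N}{\sqrt3},\qquad\delta_N:=\sqrt6\,x_N\,\e^{-x_N/2}=2\sqrt2\,\pi N\,\e^{-\pi N/\sqrt3}.
\end{equation}
We also need the length of a shortest vector of $\Lambda$ in units of the magnetic length,
$$\lambda:=B^{-1/2}\min\{|r|\;|\;r\in\Lambda,\ r\neq0\}.$$
This number is $C^{-1/2}$ times a constant which depends only on the shape of $\Lambda$.

\begin{theorem}[Trade-off inequality]\label{th:lower}
For each $\nu>0$ there is a sequence $\epsilon_N\to0$ such that every $N$-orbital Chern band with $\lambda\geqslant N^{-\nu}$ satisfies
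$$\sigma+\sqrt{2T}\;\geqslant\;(1-\epsilon_N)\,\delta_N .$$
\end{theorem}

The condition on $\lambda$ holds for all large $N$ when $\Lambda$ and $C$ are fixed. It also allows the Chern number and the anisotropy of $\Lambda$ to grow polynomially with $N$. A trace taken with respect to another constant metric is covered by a linear change of coordinates.

\begin{theorem}[Optimal Chern bands]\label{th:upper}\leavevmode
\begin{enumerate}
\item[(i)] Let $\Lambda$ be triangular and $NC=i^2+ij+j^2$ with $i,j\in\Z$. For every $t\in[0,1]$ there is an $N$-orbital band with Chern number $C$ and
$$\sigma=(1-t)\,(1+o(1))\,\delta_N,\qquad\sqrt{2T}=t\,(1+o(1))\,\delta_N$$
as $N\to\infty$, uniformly in $C$ and $t$.
\item[(ii)] Let $\Lambda$ and $C$ be arbitrary. There is a constant $K$ such that, for all large $N$, the bound
$$\delta\leqslant\exp\big(-\pi N/\sqrt3+K\sqrt N\big)$$
holds for some ideal $N$-orbital band with Chern number $C$, and also for one with constant curvature.
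\end{enumerate}
\end{theorem}

In particular, for every lattice and every Chern number,
$$\lim_{N\to\infty}\frac1N\,\log\inf\delta\;=\;-\frac{\pi}{\sqrt3},$$
where the infimum runs over all $N$-orbital bands. Theorem \ref{th:lower} is the combination of Propositions \ref{prop:shell} and \ref{prop:response}. Both items of Theorem \ref{th:upper} follow from Proposition \ref{prop:models}. An explicit bound valid for every $N$ is given in Proposition \ref{prop:allN}.

\begin{table}[h]
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{|c|c||c|c|}
\hline
Constraint & Quantity & Optimal value & Square lattice models\\
\hline\hline
$T=0$ & $\sigma$ & $2\sqrt2\,\pi N\,\e^{-\pi N/\sqrt3}$ & $2\pi N\,\e^{-\pi N/2}$\\
\hline
$\sigma=0$ & $T$ & $4\pi^2N^2\,\e^{-2\pi N/\sqrt3}$ & $2\pi^2N^2\,\e^{-\pi N}$\\
\hline
\end{tabular}\vspace{2mm}
\caption{The two ends of the trade-off, up to factors $1+o(1)$. The last column refers to the square lattice models of \cite{KM,MO}, before and after flattening their curvature (Remark \ref{rk:known}).}
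\end{table}

The constants in \eqref{eq:deltaN} come from circle packing: $x_N/N$ is four times the maximal packing density of the plane, and $6$ is its kissing number. The link is as follows. The components of $u$ can be viewed as wave functions in a magnetic field on the Brillouin torus, as in \cite{CLTQD,WCMLY}. When $\delta$ is small they lie almost in the lowest Landau level of this field. The normalization $|u|=1$ then forces a certain structure factor to be very small on a large disc. For $C=1$ this says that the orbital positions form an approximate quadrature formula on the unit cell.

Bounding such configurations by linear programming is classical for spherical designs \cite{DGS}, and it is used for point configurations with vanishing structure factor in \cite{CCV}. We need a version for projective representations, which covers all Chern numbers. We also need a sharp estimate of the structure factor in terms of $\sigma$ and $T$.

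\medskip

The exact constants in Theorem \ref{th:lower} rely on the sharpness of the planar Cohn--Elkies bound, proved with computer assistance in the preprint \cite{OAI} and quoted below as Theorem \ref{th:CE}. Without it, Proposition \ref{prop:allN} and the published bound of \cite{CE} give the exponential rate $1.814$ in place of $\pi/\sqrt3=1.8137\ldots$ Theorem \ref{th:upper} does not use this result. We do not determine the optimum for a given small $N$, nor the subexponential factor outside the cases of Theorem \ref{th:upper} (i).

\section{Chern bands and Landau levels on the Brillouin torus}

The numbers $\sigma$, $T$ and $\lambda$ are invariant under dilations, so from now on $B=1$. Then $\B$ has area $2\pi C$, and $\Lambda$ has covolume $2\pi/C$ and minimal length $\lambda$. For $r,r'\in\R^2$ we set
$$x(r):=\tfrac12|r|^2,\qquad r^\perp:=(r_2,-r_1),\qquad r\wedge r':=r_1r_2'-r_2r_1'.$$
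Note that $\Gamma=\{r^\perp\,|\,r\in C\Lambda\}$. Functions on $\B$ are expanded as $h=\sum_{r\in\Lambda}\hat h(r)\,\e^{\ii r\cdot k}$. The $L^2$ product $\langle\cdot|\cdot\rangle$ and the norm $\|\cdot\|$ refer to the normalized measure of $\B$. We also put
$$D:=\tfrac1{\sqrt2}(\partial_1+\ii\partial_2),\qquad\bar D:=\tfrac1{\sqrt2}(\partial_1-\ii\partial_2).$$
Both operators multiply $\e^{\ii r\cdot k}$ by a number of modulus $\sqrt{x(r)}$.

\subsection{Magnetic translations}

The material of this subsection is standard (see e.g.\ \cite{Mum}). Let
$$\nabla_1:=\partial_1+\tfrac\ii2k_2,\qquad\nabla_2:=\partial_2-\tfrac\ii2k_1,\qquad b:=\tfrac1{\sqrt2}(\nabla_1+\ii\nabla_2).$$
Then $[b,b^*]=1$, and $[b^*,h]=-\bar Dh$ for any function $h$. The solutions of $b\psi=0$ are the products of $\e^{-|k|^2/4}$ with entire functions of $k_1+\ii k_2$. The \emph{magnetic translations}
$$(U_r\psi)(k):=\e^{\ii r\cdot k/2}\,\psi(k-r^\perp)$$
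commute with $\nabla_1,\nabla_2$ and satisfy
\begin{equation}\label{eq:weyl}
U_rU_{r'}=\e^{\ii r\wedge r'/2}\,U_{r+r'} .
\end{equation}

A \emph{boundary condition} is a map $\gamma:C\Lambda\to{\rm U}(1)$ which satisfies \eqref{eq:weyl}. The ratio of two boundary conditions is a character of $C\Lambda$. Let $\mathcal H_\gamma$ be the space of locally square integrable functions with $U_r\psi=\gamma(r)\psi$ for all $r\in C\Lambda$. This is the space of $L^2$ sections of a line bundle of degree $C$ over $\B$. On it $b^*b$ has spectrum $\{0,1,2,\ldots\}$, and the \emph{lowest Landau level} $\mathcal L_\gamma:=\ker b$ is a space of theta functions of dimension $C$. For $r\in\Lambda$ the operator $U_r$ is unitary on $\mathcal H_\gamma$ and preserves $\mathcal L_\gamma$.

\begin{lemma}\label{lem:landau}\leavevmode
\begin{enumerate}
\item[(i)] For $\theta\in\mathcal L_\gamma$ and $r\in\Lambda$ one has $\langle\theta|\e^{\ii r\cdot k}\theta\rangle=\e^{-x(r)/2}\langle\theta|U_r\theta\rangle$.
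\item[(ii)] Every finite dimensional irreducible unitary representation of the relations \eqref{eq:weyl}, with $r,r'\in\Lambda$, is equivalent to some $\mathcal L_\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $Y:=r^\perp\cdot\nabla=\bar\zeta b-\zeta b^*$, where $\zeta=(r_2-\ii r_1)/\sqrt2$ and $|\zeta|^2=x(r)$. Since $(\e^Y\psi)(k)=\e^{\ii r\cdot k/2}\psi(k+r^\perp)$, multiplication by $\e^{\ii r\cdot k}$ equals $\e^YU_r$. Put $h(t):=\langle\theta|\e^{tY}U_r\theta\rangle$. From $b\,\e^{tY}=\e^{tY}(b-t\zeta)$ and $b\theta=bU_r\theta=0$ we get $h'=-t|\zeta|^2h$. Hence $h(1)=\e^{-x(r)/2}h(0)$.

(ii) The $U_r$ with $r\in C\Lambda$ are central, so they act through a boundary condition $\gamma$. Choose a basis of $\Lambda$ with $e_1\wedge e_2=2\pi/C$. Then $U_{e_1}U_{e_2}=\e^{2\pi\ii/C}U_{e_2}U_{e_1}$ and $U_{e_j}^C=\gamma(Ce_j)$. A pair of unitaries with these properties is a direct sum of copies of one irreducible pair of $C\times C$ clock and shift matrices, determined by $\gamma$. Since $\dim\mathcal L_\gamma=C$, the space $\mathcal L_\gamma$ carries exactly one copy.
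\end{proof}

\subsection{Normal form of a Chern band}

Fix an $N$-orbital Chern band, and let $\varphi$ be the real function on $\B$ with
$$\Delta\varphi=F-1,\qquad\langle\varphi\rangle=0.$$
The operators introduced above act componentwise on $\C^N$-valued functions.

\begin{lemma}[Normal form]\label{lem:normal}
The unit vector $u$ can be chosen so that $u\in\bigoplus_{a=1}^N\mathcal H_{\gamma_a}$, for suitable boundary conditions $\gamma_a$, and
\begin{equation}\label{eq:bu}
bu=\eta-(D\varphi)\,u,\qquad(u,\eta)=0\ \text{ pointwise},\qquad2\|\eta\|=\sqrt{2T}.
\end{equation}
The number $\varepsilon:=\|bu\|$ satisfies
\begin{equation}\label{eq:eps}
\|D\varphi\|\leqslant\varepsilon\leqslant(1+\lambda^{-1})\,\delta .
\end{equation}
\end{lemma}

\begin{proof}
The real vector field $A_j:=-\ii(u,\partial_ju)$ has curl $F$. Since $\R^2$ is simply connected, we can change the phase of $u$ so that
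$$A=\tfrac12(-k_2,k_1)+(-\partial_2\varphi,\partial_1\varphi).$$
Let $r\in C\Lambda$ and $G:=-r^\perp$. By Definition \ref{def:band}, $u(k+G)=\e^{\ii\alpha(k)}Z_Gu(k)$ for a smooth real function $\alpha$, and $\grad\alpha=A(k+G)-A(k)=-r/2$. Therefore $U_ru_a=\gamma_a(r)u_a$, where $\gamma_a(r)=c(r)\,\e^{-\ii r^\perp\cdot s_a}$ and $c(r)$ is a constant phase. Since $u\neq0$, the map $c$ satisfies \eqref{eq:weyl}, and so does each $\gamma_a$.

Now set $\eta:=(1-P)Du$. From $(1-P)\partial_ju=(\partial_j-\ii A_j)u$ we obtain $\eta=bu+(D\varphi)u$, and \eqref{eq:trace} gives $2\|\eta\|^2=T$. This proves \eqref{eq:bu}. Finally $\varepsilon^2=T/2+\|D\varphi\|^2$, and
$$\|D\varphi\|^2=\sum_{r\neq0}\frac{|\hat F(r)|^2}{2|r|^2}\leqslant\frac{\sigma^2}{2\lambda^2}.\qedhere$$
\end{proof}

\begin{remark}\label{rk:converse}{\upshape
Conversely, any boundary conditions $\gamma_1,\ldots,\gamma_N$ can be written as $\gamma_a(r)=\gamma_1(r)\,\e^{-\ii r^\perp\cdot s_a}$. Hence every smooth, nowhere vanishing element of $\bigoplus_a\mathcal H_{\gamma_a}$ spans an $N$-orbital band.
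}\hfill$\blacktriangleleft$\end{remark}

\section{Structure factor and circle packing}

\subsection{Positivity of the structure factor}

Let $u$ be as in Lemma \ref{lem:normal}, and let $\theta$ be its orthogonal projection onto $\mathcal L:=\bigoplus_a\mathcal L_{\gamma_a}$. Put
$$\chi:=u-\theta,\qquad\rho:=|\theta|^2 .$$
The spectral gap of $b^*b$ gives $\|\chi\|\leqslant\varepsilon$. Since $\rho-1=-{\rm Re}\,(\chi,u+\theta)$, it follows that
\begin{equation}\label{eq:crude}
1-\varepsilon^2\leqslant\hat\rho(0)\leqslant1,\qquad|\hat\rho(r)|\leqslant2\varepsilon\quad(r\neq0).
\end{equation}
The \emph{structure factor} of the band is
\begin{equation}\label{eq:S}
S(r):=\e^{x(r)}\,|\hat\rho(r)|^2=|\langle\theta|U_r\theta\rangle|^2\leqslant1,\qquad r\in\Lambda,
\end{equation}
where the second equality is Lemma \ref{lem:landau} (i). The number of orbitals enters the argument through the next lemma.

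\begin{lemma}\label{lem:pos}
Let $h$ be a real even Schwartz function on $\R^2$ with nonnegative Fourier transform. Then
$$\sum_{r\in\Lambda}h(r)\,S(r)\;\geqslant\;\frac{S(0)}{2\pi N}\int_{\R^2}h .$$
\end{lemma}

\begin{proof}
Let $Q:=|\theta\rangle\langle\theta|$, so that $S(r)={\rm Tr}(QU_rQU_r^*)$. The phases in \eqref{eq:weyl} cancel under conjugation. Thus $r\mapsto{\rm Ad}\,U_r$ is a unitary representation of the abelian group $\Lambda$ on ${\rm End}(\mathcal L)$, with the Hilbert--Schmidt product. Decomposing $Q=\sum_qQ_q$ according to the characters $r\mapsto\e^{\ii q\cdot r}$, $q\in\B$, we get the finite sum
$$S(r)=\sum_q\|Q_q\|_{\rm HS}^2\;\e^{\ii q\cdot r}.$$
The identity operator is invariant and $\dim\mathcal L=NC$. Therefore
$$\|Q_0\|^2_{\rm HS}\geqslant\frac{({\rm Tr}\,Q)^2}{NC}=\frac{S(0)}{NC}.$$
By Poisson summation,
$$\sum_{r\in\Lambda}h(r)\,\e^{\ii q\cdot r}=\frac C{2\pi}\sum_{G\in\Gamma}\int_{\R^2}h(y)\,\e^{\ii(q+G)\cdot y}\,{\rm d}y .$$
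The right-hand side is nonnegative for all $q$, and it is at least $\frac C{2\pi}\int h$ for $q=0$. The two factors $C$ cancel.
\end{proof}

\subsection{Cohn--Elkies functions}

\begin{definition}
A \emph{Cohn--Elkies function} is a real radial Schwartz function $f(y)=w(|y|^2)$ on $\R^2$ with nonnegative Fourier transform, such that $f(0)=1$, $\int f>0$ and $w(t)\leqslant0$ for $t\geqslant1$. We set $\kappa(f):=\pi/\int f$.
\end{definition}

Such a function satisfies $|w|\leqslant1$. Cohn and Elkies \cite{CE} proved that $\kappa(f)/4$ bounds the density of circle packings, so that $\kappa(f)\geqslant2\pi/\sqrt3$. They also found a function with $\kappa(f)\leqslant3.628$.

\begin{theorem}[Sharpness in the plane \cite{OAI}]\label{th:CE}
There is a Cohn--Elkies function with $\kappa(f)=2\pi/\sqrt3$.
\end{theorem}

The slope of such a function at its first zero is determined by Poisson summation, as observed by Cohn and Miller in dimensions $8$ and $24$ \cite{CM}.

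\begin{lemma}\label{lem:slope}
If $\kappa(f)=2\pi/\sqrt3$, then $w(1)=0$ and $w'(1)=-1/6$.
\end{lemma}

\begin{proof}
Let $L$ be the triangular lattice of minimal length $1$. Its covolume is $\sqrt3/2=\int f$, so Poisson summation gives
$$p(t):=\sum_{y\in L}w(t|y|^2)-\frac1t\;\geqslant\;0,\qquad t>0.$$
On the other hand $p(1)=\sum_{y\neq0}w(|y|^2)\leqslant0$. Hence $w(|y|^2)=0$ for all $y\in L\setminus\{0\}$, and $p'(1)=0$. If $|y|>1$, then $|y|^2$ is a local maximum of $w$, so $w'(|y|^2)=0$. Only the six minimal vectors remain, and $p'(1)=6w'(1)+1$.
\end{proof}

Let $f$ be any Cohn--Elkies function, $\kappa:=\kappa(f)$ and $X:=\kappa N+1$. We apply Lemma \ref{lem:pos} to $h(r)=w(x(r)/X)$, whose integral is $2\pi X/\kappa$. The terms with $x(r)>X$ are not positive, so
\begin{equation}\label{eq:LP}
\sum_{0<x(r)\leqslant X}w\Big(\frac{x(r)}X\Big)\,S(r)\;\geqslant\;S(0)\Big(\frac X{\kappa N}-1\Big)=\frac{S(0)}{\kappa N}.
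\end{equation}
Open discs of radius $\lambda/2$ centered at the points of $\Lambda$ are disjoint. The number of terms in \eqref{eq:LP} is therefore at most
$$n:=\big(1+2\sqrt{2X}/\lambda\big)^2 .$$

\begin{proposition}[A bound for every $N$]\label{prop:allN}
With this notation, every $N$-orbital Chern band satisfies
$$\delta\;\geqslant\;\frac\lambda{1+\lambda}\;\frac{\e^{-(\kappa N+1)/2}}{\sqrt{8\kappa Nn}} .$$
\end{proposition}

\begin{proof}
By \eqref{eq:eps} it suffices to show $8\kappa Nn\,\e^X\varepsilon^2\geqslant1$. This is clear if $\varepsilon>1/2$. Otherwise \eqref{eq:crude} gives $S(0)\geqslant1/2$, and it bounds the left-hand side of \eqref{eq:LP} by $4n\,\e^X\varepsilon^2$.
\end{proof}

\subsection{The critical shell}\label{sec:shell}

Theorem \ref{th:lower} is trivial for bands with $\delta>\delta_N$. Until the end of Section \ref{sec:trade} we therefore fix $\nu$, take $N$ large, and assume
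\begin{equation}\label{eq:standing}
\lambda\geqslant N^{-\nu},\qquad\delta\leqslant\delta_N .
\end{equation}
The symbols $O(\cdot)$ and $o(\cdot)$ refer to $N\to\infty$ and are uniform over all such bands. We use the function of Theorem \ref{th:CE}, so that $X=x_N+1$. Then
\begin{equation}\label{eq:small}
n=O(N^{2\nu+1}),\qquad\varepsilon\leqslant2N^\nu\delta=O\big(N^{\nu+1}\e^{-x_N/2}\big).
\end{equation}
Let $x_-:=x_N-\sqrt{x_N}$, and define the \emph{critical shell}
$$\mathcal A:=\{r\in\Lambda\;|\;x_-\leqslant x(r)\leqslant x_N+1\}.$$

\begin{proposition}\label{prop:shell}
Under the assumptions \eqref{eq:standing},
$$\sum_{r\in\mathcal A}|\hat\rho(r)|^2\;\geqslant\;(6-o(1))\,\e^{-x_N}.$$
\end{proposition}

\begin{proof}
The right-hand side of \eqref{eq:LP} is $(1-o(1))/x_N$. By \eqref{eq:crude} and \eqref{eq:small}, the terms with $x(r)<x_-$ contribute at most
$$4n\,\varepsilon^2\,\e^{x_-}=O\big(N^{4\nu+3}\e^{-\sqrt{x_N}}\big)=o(1/x_N).$$
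For $r\in\mathcal A$ one has $0\leqslant1-x(r)/X=o(1)$, and also
$$X-x(r)=1+(x_N-x(r))\leqslant\e^{x_N-x(r)}.$$
Lemma \ref{lem:slope} and \eqref{eq:S} thus give
$$w\Big(\frac{x(r)}X\Big)S(r)\leqslant\frac{1+o(1)}{6x_N}\,\big(X-x(r)\big)\,S(r)\leqslant\frac{1+o(1)}{6x_N}\;\e^{x_N}\,|\hat\rho(r)|^2 .$$
The claim follows by summing over $\mathcal A$.
\end{proof}

\section{The trade-off inequality}\label{sec:trade}

Proposition \ref{prop:shell} says that $\rho=|\theta|^2$ oscillates, whereas $|u|^2$ is constant. We now compute how large $\sigma$ and $T$ must be in order to cancel this oscillation. The estimate \eqref{eq:crude} loses a power of $N$, which we recover from the orthogonality of $\eta$ and $u$. Put $\theta_j:=(b^*)^j\theta$.

\begin{lemma}[Pointwise orthogonality]\label{lem:orth}
For fixed $i,j\geqslant0$ one has, uniformly on $\B$,
$$|\theta_j|^2=j!+O(\e^{-N/2}),\qquad(\theta_i,\theta_j)=O(\e^{-N/2})\quad\text{if } i\neq j.$$
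\end{lemma}

This lemma is proved at the end of the section.

\begin{proposition}\label{prop:response}
Under the assumptions \eqref{eq:standing},
$$\Big(\sum_{r\in\mathcal A}|\hat\rho(r)|^2\Big)^{1/2}\;\leqslant\;(1+o(1))\;\frac{\sigma+\sqrt{2T}}{x_N}.$$
\end{proposition}

\begin{proof}
Let $V:=\sum_{r\in\mathcal A}\hat\rho(r)\,\e^{\ii r\cdot k}$. This function is real, has mean zero, and satisfies $\langle V\rho\rangle=\|V\|^2$. We have to estimate $\|V\|$. Call a quantity \emph{negligible} if it is $o(\|V\|\delta/N)$. By \eqref{eq:small}, the two quantities
\begin{equation}\label{eq:negl}
\sqrt n\,\|V\|\,\varepsilon^2\qquad\text{and}\qquad\e^{-N/2}\,\|V\|\,\varepsilon
\end{equation}
are negligible.

Define trigonometric polynomials with frequencies in $\mathcal A$ by $W_0:=V$ and $-\bar DW_{j+1}=W_j$. They obey
$$\|W_j\|\leqslant x_-^{-j/2}\,\|V\|,\qquad\sup|W_j|\leqslant\sqrt n\,\|V\| .$$
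Since $|u|=1$, we have $\langle u|Vu\rangle=0$. Inserting $u=\theta+\chi$ gives
\begin{equation}\label{eq:V}
\|V\|^2\leqslant2\,|\langle V\theta|\chi\rangle|+\sqrt n\,\|V\|\,\varepsilon^2 .
\end{equation}

Fix an integer $J>2\nu+2$. The alternating sum of the identities
$$b^*(W_{j+1}\theta_j)=W_j\theta_j+W_{j+1}\theta_{j+1},\qquad 0\leqslant j<J,$$
telescopes. Together with $b\chi=bu$, this yields
$$\langle V\theta|\chi\rangle=\sum_{j=0}^{J-1}(-1)^jI_j+(-1)^J\langle W_J\theta_J|\chi\rangle,\qquad I_j:=\langle W_{j+1}\theta_j|bu\rangle .$$
By Lemma \ref{lem:orth} and \eqref{eq:small}, the last term is $O(N^{\nu-J/2}\|V\|\delta)$, hence negligible.

\emph{The term $I_0$.} We have $I_0=\langle W_1u|bu\rangle-\langle W_1\chi|bu\rangle$, and the second product is negligible by \eqref{eq:negl}. Equation \eqref{eq:bu} gives $(u,bu)=-D\varphi$ pointwise. After an integration by parts,
$$\langle W_1u|bu\rangle=-\langle\overline{W_1}\,D\varphi\rangle=-\langle V\varphi\rangle .$$
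Since $\hat\varphi(r)=-\hat F(r)/(2x(r))$ for $r\neq0$,
$$|\langle V\varphi\rangle|\leqslant\frac{\|V\|\,\sigma}{2x_-}.$$

\emph{The terms $I_j$ with $j\geqslant1$.} Again by \eqref{eq:bu},
$$I_j=\langle W_{j+1}\theta_j|\eta\rangle-\big\langle\overline{W_{j+1}}\,(D\varphi)\,(\theta_j,\theta)\big\rangle-\big\langle\overline{W_{j+1}}\,(D\varphi)\,(\theta_j,\chi)\big\rangle .$$
Lemma \ref{lem:orth} and the bounds $\|D\varphi\|,\|\chi\|\leqslant\varepsilon$ show that the last two terms are $O(\e^{-N/2}\|V\|\varepsilon)$ and $O(\sqrt n\|V\|\varepsilon^2)$. Both are negligible. The first term satisfies
$$|\langle W_{j+1}\theta_j|\eta\rangle|\leqslant\big(\sqrt{j!}+o(1)\big)\,x_-^{-(j+1)/2}\,\|V\|\,\|\eta\| .$$
Because $2\|\eta\|\leqslant\delta$, this is negligible for $j\geqslant2$.

Only $I_0$ and $I_1$ survive, and \eqref{eq:V} becomes
$$\|V\|^2\leqslant\|V\|\;\frac{\sigma+2\|\eta\|}{x_-}+o\big(\|V\|\delta/N\big).$$
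It remains to recall that $2\|\eta\|=\sqrt{2T}$ and $x_-=(1-o(1))x_N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:lower}]
We may assume \eqref{eq:standing}. Propositions \ref{prop:shell} and \ref{prop:response} then give
$$\delta\geqslant(1-o(1))\,\sqrt6\,x_N\,\e^{-x_N/2}=(1-o(1))\,\delta_N.\qedhere$$
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:orth}]
For $r\neq0$, the geometric mean of the bounds in \eqref{eq:crude} and \eqref{eq:S} gives $|\hat\rho(r)|\leqslant\sqrt{2\varepsilon}\,\e^{-x(r)/4}$. Since $\lambda\geqslant N^{-\nu}$, for each fixed $l$ we have
$$\sum_{r\in\Lambda}(1+|r|)^l\,\e^{-x(r)/4}=O(N^{2\nu}).$$
As $x_N/4>0.9\,N$, it follows from \eqref{eq:crude} and \eqref{eq:small} that $\rho-1=O(\e^{-N/2})$ in every $C^l$ norm.

Let $m_{ij}:=(\theta_i,\theta_j)$, so that $m_{00}=\rho$ and $m_{ji}=\overline{m_{ij}}$. The Leibniz rule $D(\xi,\xi')=-(b^*\xi,\xi')+(\xi,b\xi')$ and the relation $b\theta_j=j\theta_{j-1}$ imply
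$$m_{i+1,j}=-Dm_{ij}+j\,m_{i,j-1}.$$
By induction on $i+j$, the stated estimates hold in every $C^l$ norm.
\end{proof}

\section{Optimal Chern bands}

\subsection{Ideal bands from sublattices}

We first produce a vector $\theta$ whose structure factor is the indicator function of a prescribed sublattice.

\begin{lemma}\label{lem:sub}
Let $M\subset\Lambda$ be a sublattice of index $NC$. There are boundary conditions $\gamma_1,\ldots,\gamma_N$ and $\theta\in\bigoplus_a\mathcal L_{\gamma_a}$ such that
\begin{equation}\label{eq:rhoM}
|\theta|^2=1+\sum_{r\in M\setminus\{0\}}c_r\,\e^{-x(r)/2}\,\e^{\ii r\cdot k},\qquad|c_r|=1 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathfrak A$ be the algebra with linear basis $\{U_r\}_{r\in\Lambda}$ and product \eqref{eq:weyl}. The covolume of $M$ is $2\pi N$, so $r\wedge r'\in2\pi\Z$ on $M$. The elements $U_r$, $r\in M$, therefore span a commutative subalgebra $\mathfrak A_M$. It is the algebra of Laurent polynomials in $U_{m_1},U_{m_2}$, where $m_1,m_2$ is a basis of $M$. Let both generators act on $\C$ as $1$.

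The induced module $\mathfrak A\otimes_{\mathfrak A_M}\C$ has the basis $U_r\otimes1$, with $r$ in a set of representatives of $\Lambda/M$. Declare this basis orthonormal. Each $U_r$ permutes it up to phases, so we have a unitary representation of dimension $NC$. For $\theta:=1\otimes1$, the number $|\langle\theta|U_r\theta\rangle|$ equals $1$ on $M$ and $0$ elsewhere.

By Lemma \ref{lem:landau} (ii), this representation is a direct sum of spaces $\mathcal L_{\gamma_a}$. Each has dimension $C$, so there are $N$ of them. Lemma \ref{lem:landau} (i) now gives \eqref{eq:rhoM}.
\end{proof}

\subsection{Flattening the curvature}

For a sublattice $M\subset\Lambda$, let
$$\mu:=\min_{r\in M\setminus\{0\}}x(r),\qquad E(M):=\Big(\sum_{r\in M\setminus\{0\}}x(r)^2\,\e^{-x(r)}\Big)^{1/2}.$$
Following \cite{VAYB}, we flatten the curvature by reparametrizing the Brillouin torus with Moser's method \cite{Mos}. Stopping the deformation at intermediate times gives the whole range of the trade-off.

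\begin{proposition}\label{prop:models}
Let $M\subset\Lambda$ have index $NC$, with $\mu$ sufficiently large. For each $t\in[0,1]$ there is an $N$-orbital band with Chern number $C$ and
$$\sigma=(1-t)\,(1+o(1))\,E(M),\qquad\sqrt{2T}=t\,(1+o(1))\,E(M).$$
Here $o(1)$ refers to $\mu\to\infty$ and is uniform in all the other data.
\end{proposition}

\begin{proof}
Take $\theta$ from Lemma \ref{lem:sub}, and set $\rho:=|\theta|^2$ and $\beta:=\e^{-\mu/3}$. The points of $M$ are at mutual distance at least $1$, and $\e^{-x(r)/2}\leqslant\beta\,\e^{-x(r)/6}$ on $M\setminus\{0\}$. Hence $\rho-1=O(\beta)$ in $C^4$. In particular $\rho>0$. The function $\varphi:=\frac12\log\rho$ is $O(\beta)$ in $C^4$, and $\Delta\varphi=\frac12\Delta\rho+O(\beta^2)$. Since $\|\frac12\Delta\rho\|=E(M)\geqslant\mu\,\e^{-\mu/2}$, we have
\begin{equation}\label{eq:E}
\beta^2=o(E(M)),\qquad\|\Delta\varphi\|=(1+o(1))\,E(M).
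\end{equation}

By Remark \ref{rk:converse}, $\theta$ spans an $N$-orbital band $P_0$. The same line is spanned by the holomorphic vector $h:=\e^{|k|^2/4}\theta$. Thus $P_0$ is ideal, its metric is $\frac12F_0$ times the identity matrix, and its curvature is
$$F_0=\tfrac12\Delta\log|h|^2=1+\Delta\varphi .$$
This has mean $1$, so the Chern number is $C$.

Set $F_t:=1+(1-t)\Delta\varphi$, and let $\Psi_t$ be the flow of the periodic vector field $v_t:=F_t^{-1}\grad\varphi$. The equation $\partial_tF_t+{\rm div}(F_tv_t)=0$ shows that the inverse map $\Xi_t:=\Psi_t^{-1}$ satisfies
$$(F_0\circ\Xi_t)\,\det\Xi_t'=F_t .$$
Since $\Xi_t$ commutes with translations by $\Gamma$, the family $P_t:=P_0\circ\Xi_t$ is an $N$-orbital band. Its curvature is $F_t$, hence $\sigma=(1-t)\|\Delta\varphi\|$.

The metric $g_t$ of $P_t$ is the pullback of the metric of $P_0$. Writing $\Xi_t=(\xi_1,\xi_2)$, we find
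$$2(\tr g_t-F_t)=(F_0\circ\Xi_t)\,\Big[(\partial_1\xi_1-\partial_2\xi_2)^2+(\partial_2\xi_1+\partial_1\xi_2)^2\Big].$$
We have $v_t=O(\beta)$ in $C^2$ and $v_t-\grad\varphi=O(\beta^2)$ in $C^1$. Consequently
$$\Xi_t(k)=k-t\grad\varphi(k)+O(t\beta^2)\qquad\text{in }C^1,$$
and
$$\sqrt{2T}=t\,\Big\langle(\partial_1^2\varphi-\partial_2^2\varphi)^2+4(\partial_1\partial_2\varphi)^2\Big\rangle^{1/2}+O(t\beta^2).$$
By Parseval's identity the average equals $\|\Delta\varphi\|^2$. The claim now follows from \eqref{eq:E}.
\end{proof}

\subsection{Choice of the sublattice}

\begin{proof}[Proof of Theorem \ref{th:upper}]
In any planar lattice $M$, the number of points with $x(r)\leqslant l\mu$ is $O(l)$ for $l\geqslant1$. We use this in both cases to estimate $E(M)$.

(i) Identify $\Lambda$ with a multiple of the ring of Eisenstein integers. By assumption this ring contains an element $\alpha$ with $|\alpha|^2=NC$. Then $M:=\alpha\Lambda$ is triangular, has index $NC$, and has covolume $2\pi N$. It has six vectors with $x(r)=x_N$, and all its other nonzero vectors have $x(r)\geqslant3x_N$. So $E(M)=(1+o(1))\delta_N$, and Proposition \ref{prop:models} applies.

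(ii) Let $R$ be the covering radius of $C\Lambda$, and $\ell:=\sqrt{2x_N}-2R$. Take vectors $y_1,y_2$ of length $\ell$ at an angle $\pi/3$. Choose $m_j\in C\Lambda$ with $|m_j-y_j|\leqslant R$, and let $M:=\Z m_1+\Z m_2$. For integers $i,j$ one has $(|i|+|j|)\,\ell\leqslant2\,|iy_1+jy_2|$. Hence, for $(i,j)\neq(0,0)$ and large $N$,
$$|im_1+jm_2|\geqslant(1-2R/\ell)\,|iy_1+jy_2|\geqslant\ell-2R .$$
So $M$ is a lattice with $\mu\geqslant x_N-O(\sqrt N)$. Its covolume is at most
$$\tfrac{\sqrt3}2\,\ell^2+2R\ell+R^2\leqslant\tfrac{\sqrt3}2\,(\ell+2R)^2=2\pi N .$$
Since $M\subset C\Lambda$, its index in $\Lambda$ is a multiple of $C$, say $N'C$, and the last inequality gives $N'\leqslant N$. Moreover
$$E(M)=O(\mu\,\e^{-\mu/2})\leqslant\exp\big(-x_N/2+O(\sqrt N)\big).$$
Apply Proposition \ref{prop:models} with $t=0$ and $t=1$, and add $N-N'$ orbitals on which the band has no weight.
\end{proof}

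\begin{remark}[Earlier models]\label{rk:known}{\upshape
Two known families are special cases of the construction with $t=0$. For $C=1$ the orbitals form a lattice similar to $M$, and $P_0$ is the lowest Landau level sampled on this lattice. When $M$ is a square lattice, this is the band of Kapit and Mueller \cite{KM}. For $C=N$ and $M=N\Lambda$ all the orbitals can be placed at the origin, and the components of $\theta$ form an orthogonal basis of theta functions. This is the band of Mera and Ozawa \cite{MO}. A square lattice $M$ gives $E(M)=(1+o(1))\,2\pi N\,\e^{-\pi N/2}$, which is exponentially larger than $\delta_N$. By Theorem \ref{th:lower}, the triangular versions of both families are asymptotically optimal.
}\hfill$\blacktriangleleft$\end{remark}

\begin{remark}[Finite range Hamiltonians]{\upshape
Each $P_t$ is the lowest band of the gapped Hamiltonian $1-P_t$. Truncating the hoppings approximates this Hamiltonian in $C^1$, and so changes $\sigma$ and $T$ by an arbitrarily small amount. The infimum of $\delta$ is therefore the same if only Hamiltonians of finite, unrestricted range are allowed.
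}\hfill$\blacktriangleleft$\end{remark}

\begin{thebibliography}{WCMLY}

\bibitem[CW]{CW} J.~Cano, J.~Wang, \emph{Ideal quantum geometry for fractional Chern insulators}, arXiv:2606.05496.

\bibitem[CLTQD]{CLTQD} M.~Claassen, C.~H.~Lee, R.~Thomale, X.-L.~Qi, T.~P.~Devereaux, \emph{Position-momentum duality and fractional quantum Hall effect in Chern insulators}, Phys. Rev. Lett. \textbf{114} (2015), 236802.

\bibitem[CCV]{CCV} A.~Cohen, H.~Cohn, M.~Viazovska, \emph{The stealthiest particle configurations in 8 and 24 dimensions}, arXiv:2609.03121.

\bibitem[CE]{CE} H.~Cohn, N.~Elkies, \emph{New upper bounds on sphere packings I}, Ann. of Math. \textbf{157} (2003), 689--714.

\bibitem[CM]{CM} H.~Cohn, S.~D.~Miller, \emph{Some properties of optimal functions for sphere packing in dimensions 8 and 24}, arXiv:1603.04759.

\bibitem[DGS]{DGS} P.~Delsarte, J.~M.~Goethals, J.~J.~Seidel, \emph{Spherical codes and designs}, Geom. Dedicata \textbf{6} (1977), 363--388.

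\bibitem[JMR]{JMR} T.~S.~Jackson, G.~M\"oller, R.~Roy, \emph{Geometric stability of topological lattice phases}, Nat. Commun. \textbf{6} (2015), 8629.

\bibitem[KM]{KM} E.~Kapit, E.~Mueller, \emph{Exact parent Hamiltonian for the quantum Hall states in a lattice}, Phys. Rev. Lett. \textbf{105} (2010), 215303.

\bibitem[LCT]{LCT} C.~H.~Lee, M.~Claassen, R.~Thomale, \emph{Band structure engineering of ideal fractional Chern insulators}, Phys. Rev. B \textbf{96} (2017), 165150.

\bibitem[MO]{MO} B.~Mera, T.~Ozawa, \emph{Engineering geometrically flat Chern bands with Fubini-Study K\"ahler structure}, Phys. Rev. B \textbf{104} (2021), 115160.

\bibitem[Mos]{Mos} J.~Moser, \emph{On the volume elements on a manifold}, Trans. Amer. Math. Soc. \textbf{120} (1965), 286--294.

\bibitem[Mum]{Mum} D.~Mumford, \emph{Tata Lectures on Theta I}, Birkh\"auser, 1983.

\bibitem[OAI]{OAI} OpenAI, \emph{A sharp Fourier certificate for planar circle packing}, preprint, September 2026, github.com/openai/math.

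\bibitem[Roy]{Roy} R.~Roy, \emph{Band geometry of fractional topological insulators}, Phys. Rev. B \textbf{90} (2014), 165139.

\bibitem[VAYB]{VAYB} D.~Varjas, A.~Abouelkomsan, K.~Yang, E.~J.~Bergholtz, \emph{Topological lattice models with constant Berry curvature}, SciPost Phys. \textbf{12} (2022), 118.

\bibitem[WCMLY]{WCMLY} J.~Wang, J.~Cano, A.~J.~Millis, Z.~Liu, B.~Yang, \emph{Exact Landau level description of geometry and interaction in a flatband}, Phys. Rev. Lett. \textbf{127} (2021), 246403.

\bibitem[ZGRY]{ZGRY} L.~Zhao, Y.~Ge, S.~Ryu, J.~Yu, \emph{Ideal bands in tight-binding models}, arXiv:2607.20624.

\end{thebibliography}

\end{document}
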